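\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dconc}{d_{\mathrm{conc}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lip}{\mathrm{Lip}_{1}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Equivariant dissipation from a single coset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schneider's theorem that tight Borel probability measures UEB-converging to invariance on a topological group must dissipate whenever the group has an open subgroup of infinite index. The proof follows one coset for each measure, namely the heaviest. We also show, by a choice of random signs, that a $\delta$-dissipating sequence is asymptotically at observable distance at least $\frac12\min\{\delta,1\}$ from every fixed $mm$-space. This removes all compactness theory from the solution of Pestov's problem on the finite symmetric groups.
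\end{abstract}

\maketitle

\section{Introduction}

Gromov's \emph{observable distance} $\dconc$ \cite[Chapter~3$\frac12$]{Gromov} compares two metric measure spaces by asking how well the $1$-Lipschitz functions on either one can be approximated in measure by those on the other. Convergence to a point in this metric is the classical concentration of measure, from which Gromov and Milman~\cite{GM} derived fixed point theorems for topological groups. Pestov~\cite[Section~7.4]{Pestov} asked for examples in which groups produce non-trivial limits. One candidate was the group $\Sym(\N)$ of permutations of $\N=\{1,2,\ldots\}$ with the topology of pointwise convergence. By work of Glasner and Weiss~\cite{GW}, its universal minimal flow is the space $\mathrm{LO}(\N)$ of linear orders on $\N$, which carries exactly one invariant probability measure.

\begin{problem}[\cite{Pestov}, Problem~7.4.27]\label{problem}
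Can one choose a compatible left-invariant metric on $\Sym(\N)$ and a compatible metric on $\mathrm{LO}(\N)$ so that the subgroups $\Sym(n)$, with their uniform measures, $\dconc$-converge to $\mathrm{LO}(\N)$ with its invariant measure?
\end{problem}

Schneider~\cite{Schneider} showed that the answer is no. His main result has two parts. First, in a group with an open subgroup of infinite index, asymptotically invariant tight measures \emph{dissipate} \cite[Theorem~5.1]{Schneider}. Second, the dissipating sequences so obtained, $(\Sym(n))_{n\in\N}$ among them, have no $\dconc$-Cauchy subsequence \cite[Corollaries~3.10, 5.3 and~5.5]{Schneider}. We know of no other proof in the literature. The aim of this note is to prove both parts, in full generality, by simpler arguments that start from the definitions.

For the first part (Theorem~\ref{thm:main}), Schneider establishes an exhaustion property and a uniform estimate over all cosets, and then selects finite sets of cosets. We observe that one number, the mass of the heaviest coset, makes the selection and bounds both error terms in the definition of dissipation. It then suffices to follow a single coset for each measure. Our last step, counting disjoint translates, is the one used in~\cite{Schneider}, where a referee is thanked for simplifying that proof. Thus the gain in this part is a shorter reduction to the same count, not a new method.

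For the second part the method is different. The proof in~\cite{Schneider} shows that certain spaces of Lipschitz functions are compact by the Arzel\`a--Ascoli theorem, compares their Gromov--Hausdorff distance with $\dconc$, estimates their capacities by means of Rademacher functions, and applies Gromov's compactness theorem. We keep only the idea of testing with functions that take two values on the separated sets. One such function is enough, and the standard device of balancing vectors by random signs \cite[Section~2.4]{AS} finds it. The resulting Proposition~\ref{prop:far} replaces Section~2 and items 3.5--3.9 of~\cite{Schneider}, and it gives an explicit bound that is optimal for $\delta\leq1$.

The note is arranged as follows. Section~\ref{sec:mm} treats dissipation and the observable distance. Section~\ref{sec:groups} contains the definitions concerning topological groups. In Section~\ref{sec:main} we prove the main theorem, which needs nothing from Section~\ref{sec:mm}, and then answer Problem~\ref{problem}.

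\section{Metric measure geometry: dissipation and random signs}\label{sec:mm}

We begin with the definitions, for which the standard references are \cite{Gromov,Shioya}. An \emph{$mm$-space} $\mathcal X=(X,d,\mu)$ is a complete separable metric space with a Borel probability measure. We write $\Lip(\mathcal X)$ for the set of its real $1$-Lipschitz functions and $\lambda$ for Lebesgue measure on $[0,1]$. A \emph{parametrization} of $\mathcal X$ is a Borel map $\phi\colon[0,1]\to X$ with $\phi_{*}\lambda=\mu$. A family of subsets of $X$ is \emph{$\tau$-separated} if points taken from different members are at distance at least $\tau$.

\begin{definition}\label{def:conc}
For Borel functions $u,v$ on $[0,1]$, put
\[
\mathrm{me}(u,v)=\inf\{r>0\mid \lambda(\{|u-v|>r\})\leq r\}.
\]
The \emph{observable distance} $\dconc(\mathcal X,\mathcal Y)$ is the infimum, over parametrizations $\phi$ of $\mathcal X$ and $\psi$ of $\mathcal Y$, of the Hausdorff distance between $\Lip(\mathcal X)\circ\phi$ and $\Lip(\mathcal Y)\circ\psi$ with respect to $\mathrm{me}$.
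\end{definition}

\begin{definition}
Let $\delta>0$. A sequence of $mm$-spaces $\mathcal X_n=(X_n,d_n,\mu_n)$ \emph{$\delta$-dissipates} if the following holds whenever $0<\tau<\delta$, $m\geq2$, and $\kappa_1,\ldots,\kappa_m>0$ have sum less than $1$: for all large $n$, there are $\tau$-separated Borel sets $B_1,\ldots,B_m\subseteq X_n$ with $\mu_n(B_j)\geq\kappa_j$ for each $j$. The sequence \emph{dissipates} if it $\delta$-dissipates for some $\delta>0$.
\end{definition}

This is Gromov's condition $\liminf_n\mathrm{Sep}(\mathcal X_n;\kappa_1,\ldots,\kappa_m)\geq\delta$, written out. We verify it through the following known criterion (cf.~\cite[Lemma~3.4]{Schneider}), whose proof we include.

\begin{lem}\label{lem:greedy}
Suppose that each $\mathcal X_n$ has a finite $\delta$-separated family of Borel sets such that every member, and also the complement of their union, has measure at most $a_n$. If $a_n\to0$, then $(\mathcal X_n)_{n\in\N}$ $\delta$-dissipates.
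\end{lem}

\begin{proof}
Let $n$ be so large that $\sum_{j=1}^m(\kappa_j+a_n)\leq1-a_n$. For $j=1,\ldots,m$ in turn, form $B_j$ by collecting unused members until their total measure first reaches $\kappa_j$. Step $j$ uses measure less than $\kappa_j+a_n$, so the supply does not run out.
\end{proof}

Next we show that dissipation keeps a sequence away from every fixed space $\mathcal Y$. The idea is to cut $\mathcal Y$ into cells of small diameter and to colour the separated sets with two colours, so that each cell sees both colours about equally. A Lipschitz function on $\mathcal Y$ is almost constant on each cell, and so it cannot follow the colouring.

\begin{prop}\label{prop:far}
If $(\mathcal X_n)_{n\in\N}$ $\delta$-dissipates, then for every $mm$-space $\mathcal Y$,
\[
\liminf\nolimits_{n\to\infty}\dconc(\mathcal X_n,\mathcal Y)\,\geq\,\tfrac12\min\{\delta,1\}.
\]
\end{prop}

\begin{proof}
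Let $0<r<\frac12\min\{\delta,1\}$, and choose $\eta>0$ with $\tau:=2r+2\eta<\min\{\delta,1\}$. By separability, $\mathcal Y$ contains disjoint Borel sets $C_1,\ldots,C_k$ of diameter at most $\eta$ and total measure at least $1-\eta$. Fix $m\geq2$ so large that $\kappa:=1/(m+1)$ satisfies $\kappa+k\sqrt{2\kappa}\leq\eta$. For all large $n$, the space $\mathcal X_n$ contains $\tau$-separated Borel sets $B_1,\ldots,B_m$ of measure at least $\kappa$. These are disjoint, so each has measure at most $2\kappa$, and their union has measure at least $1-\kappa$.

Suppose that $\dconc(\mathcal X_n,\mathcal Y)<r$ for such an $n$, as witnessed by parametrizations $\phi$ and $\psi$. Put $p_{ij}=\lambda(\phi^{-1}(B_i)\cap\psi^{-1}(C_j))$. For independent uniform signs $\sigma_1,\ldots,\sigma_m$,
\[
\mathbb E\Bigl(\sum\nolimits_i\sigma_ip_{ij}\Bigr)^{2}=\sum\nolimits_ip_{ij}^{2}\leq2\kappa\qquad(1\leq j\leq k).
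\]
By the Cauchy--Schwarz inequality, we can therefore fix signs with $\sum_j|\sum_i\sigma_ip_{ij}|\leq k\sqrt{2\kappa}$. Let $B^{\pm}$ be the union of those $B_i$ with $\sigma_i=\pm1$, and let $E_j^{\pm}=\phi^{-1}(B^{\pm})\cap\psi^{-1}(C_j)$. Then
\begin{equation}\tag{$*$}\label{balance}
\begin{split}
2\sum\nolimits_j\min\{\lambda(E_j^{+}),\lambda(E_j^{-})\}
&=\sum\nolimits_{i,j}p_{ij}-\sum\nolimits_j\Bigl|\sum\nolimits_i\sigma_ip_{ij}\Bigr|\\
&\geq1-\eta-\kappa-k\sqrt{2\kappa}\,\geq\,1-2\eta\,>\,2r.
\end{split}
\end{equation}

The $1$-Lipschitz function $f=\min\{d_n(\,\cdot\,,B^{-}),\tau\}$ equals $0$ on $B^{-}$ and $\tau$ on $B^{+}$. By the choice of $\phi$ and $\psi$, there is $g\in\Lip(\mathcal Y)$ such that $N=\{|f\circ\phi-g\circ\psi|>r\}$ has measure at most $r$. If there were points $s\in E_j^{+}\setminus N$ and $t\in E_j^{-}\setminus N$, we would get
\[
\tau=f(\phi(s))-f(\phi(t))\leq2r+|g(\psi(s))-g(\psi(t))|\leq2r+\eta<\tau.
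\]
So for every $j$, the set $N$ contains $E_j^{+}$ or $E_j^{-}$. Now \eqref{balance} gives $\lambda(N)>r$, a contradiction.
\end{proof}

\begin{cor}\label{cor:cauchy}
No subsequence of a dissipating sequence is $\dconc$-Cauchy.
\end{cor}

\begin{proof}
A sufficiently late term $\mathcal Y$ of a Cauchy subsequence would violate Proposition~\ref{prop:far}.
\end{proof}

\begin{remark}
For $\delta\leq1$ the bound in Proposition~\ref{prop:far} is attained. Let $\mathcal X_n$ consist of $n$ equally weighted points at mutual distance $\delta$, and let $\mathcal Y$ be a point. The sequence $\delta$-dissipates, and every $1$-Lipschitz function on $\mathcal X_n$ is uniformly within $\delta/2$ of a constant.
\end{remark}

\section{Topological groups: asymptotic invariance}\label{sec:groups}

This section only fixes terminology, following \cite{ST,Schneider}. Let $G$ be a Hausdorff topological group with identity $e$. A Borel probability measure on $G$ is \emph{tight} if there are compact sets of measure arbitrarily close to $1$. A set $\mathcal F$ of real functions on $G$ is \emph{UEB} if it is uniformly bounded and, for each $\epsilon>0$, there is a neighbourhood $U$ of $e$ such that $|f(x)-f(y)|\leq\epsilon$ whenever $f\in\mathcal F$ and $yx^{-1}\in U$.

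\begin{definition}
A net $(\mu_i)_{i\in I}$ of Borel probability measures on $G$ \emph{UEB-converges to invariance} if, for every $t\in G$ and every UEB set $\mathcal F$,
\[
\sup\nolimits_{f\in\mathcal F}\left|\int f(t^{-1}x)\,d\mu_i(x)-\int f(x)\,d\mu_i(x)\right|\longrightarrow0.
\]
\end{definition}

\begin{definition}\label{def:diss}
A net $(\mu_i)_{i\in I}$ of Borel probability measures \emph{dissipates in $G$} if, for some neighbourhood $U$ of $e$, there are finite families $\mathcal B_i$ $(i\in I)$ of Borel subsets of $G$ such that
\begin{enumerate}
\item $yx^{-1}\notin U$ whenever $x$ and $y$ lie in different members of the same $\mathcal B_i$,
\item $\mu_i(\bigcup\mathcal B_i)\to1$, and
\item $\max\{\mu_i(B)\mid B\in\mathcal B_i\}\to0$.
\end{enumerate}
\end{definition}

\section{Equivariant dissipation: the heaviest coset}\label{sec:main}

We come to the main theorem.

\begin{thm}[\cite{Schneider}, Theorem~5.1]\label{thm:main}
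Let $H$ be an open subgroup of infinite index in a topological group $G$, and let $(\mu_i)_{i\in I}$ be a net of tight Borel probability measures on $G$ that UEB-converges to invariance. Then $(\mu_i)_{i\in I}$ dissipates in $G$, with $U=H$.
\end{thm}

\begin{proof}
A compact set meets only finitely many of the disjoint open sets $Hx$. So the tight measure $\mu_i$ charges some coset and, being finite, has a heaviest coset $Hx_i$, of mass $a_i>0$. Take a compact set $K_i$ with $\mu_i(K_i)\geq1-a_i$. The finite family $\mathcal B_i=\{Hx\mid x\in K_i\}$ satisfies~(1), and the errors in (2) and (3) are both at most $a_i$. It remains to see that $a_i\to0$.

The indicator functions of the sets $Hx_i$ are constant on right cosets of $H$, so they form a UEB set. Hence $\mu_i(tHx_i)=a_i+o(1)$ for each $t\in G$. Summing over $n$ distinct left cosets $tH$ gives $1\geq na_i+o(1)$. Since $n$ is arbitrary, $a_i\to0$.
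\end{proof}

\begin{remark}
Using $a_i$ as the tolerance also settles a point about nets. In~\cite{Schneider}, finite sets $F_i$ with $\mu_i(HF_i)\to1$ are chosen by an appeal to tightness. Such a choice calls for positive tolerances tending to $0$ along $I$, and some directed sets, for example $\omega_1$, admit none. Under the hypotheses of the theorem, the numbers $a_i$ provide them.
\end{remark}

We turn to the metric consequences. Let $d$ be a compatible metric on $G$, let $H$ be an open subgroup, and fix $\delta>0$ such that
\begin{equation}\tag{$**$}\label{ball}
\{x\in G\mid d(e,x)<\delta\}\subseteq H.
\end{equation}
If $d$ is right-invariant, then $d(x,y)=d(e,yx^{-1})$, so the right cosets of $H$ are $\delta$-separated. If $d$ is left-invariant, the same holds for the left cosets. Subsets of $G$ will carry the restriction of $d$.

\begin{cor}
Suppose that $H$ has infinite index and $d$ is right-invariant. Let $(\mu_n)_{n\in\N}$ UEB-converge to invariance, with $\mu_n$ concentrated on a compact set $K_n\subseteq G$. Then $(K_n,d,\mu_n)_{n\in\N}$ $\delta$-dissipates, and so has no $\dconc$-Cauchy subsequence.
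\end{cor}

\begin{proof}
Intersect the cosets from the proof of Theorem~\ref{thm:main} with $K_n$, and apply Lemma~\ref{lem:greedy} and Corollary~\ref{cor:cauchy}.
\end{proof}

For Haar measures all the relevant cosets are equally heavy, and convergence to invariance need not even be checked.

\begin{cor}[cf.~\cite{Schneider}, Corollary~5.3]\label{cor:haar}
Suppose that $H$ has infinite index and $d$ is left- or right-invariant. Let $K_1\subseteq K_2\subseteq\cdots$ be compact subgroups with dense union in $G$, and let $\mu_n$ be the Haar probability measure of $K_n$. Then $(K_n,d,\mu_n)_{n\in\N}$ $\delta$-dissipates, and so has no $\dconc$-Cauchy subsequence.
\end{cor}

\begin{proof}
Take cosets on the side on which $d$ is invariant. Those cosets of $H$ that meet $K_n$ cut it into the cosets of $H\cap K_n$, hence into finitely many, say $N_n$, $\delta$-separated sets of measure $1/N_n$. Every coset of $H$ is open, and so meets $K_n$ for all large $n$. Thus $N_n\to\infty$, and Lemma~\ref{lem:greedy} and Corollary~\ref{cor:cauchy} apply.
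\end{proof}

Finally, we obtain the negative answer to Problem~\ref{problem} in a quantitative form.

\begin{cor}[cf.~\cite{Schneider}, Corollary~5.5]
Let $d$ be a compatible left- or right-invariant metric on $\Sym(\N)$, and let $\mu_n$ be the uniform measure on $\Sym(n)$. Choose $\delta\in(0,1]$ so that $d(e,g)<\delta$ implies $g(1)=1$. Then $(\Sym(n),d,\mu_n)_{n\in\N}$ $\delta$-dissipates and has no $\dconc$-Cauchy subsequence. Moreover, for every $mm$-space $\mathcal Y$,
\[
\liminf\nolimits_{n\to\infty}\dconc\bigl((\Sym(n),d,\mu_n),\mathcal Y\bigr)\,\geq\,\delta/2.
\]
\end{cor}

\begin{proof}
The stabilizer $H$ of $1$ is open, has infinite index and satisfies \eqref{ball}, and $\bigcup_n\Sym(n)$ is dense in $\Sym(\N)$. Apply Corollary~\ref{cor:haar} and Proposition~\ref{prop:far}.
\end{proof}

\end{document}
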